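\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{The Gysin sequence modulo $p$ and the multiplicity\\ of closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
We study smooth star-shaped hypersurfaces in $\R^{2n}$ with finitely many prime closed characteristics, assuming neither nondegeneracy nor convexity. Let $M_j$ be the total rank in degree $j$ of the local $S^1$-equivariant homologies of all closed characteristics. We prove that $M_j\le M_{j+2}$, with equality for $j\ge n$, and that there are at least $n$ prime closed characteristics as soon as $M_{n+1}>2M_{n-1}$. The main ingredient extends Hingston's theorem on degenerate maxima to orbits which also rotate irrationally in some directions.
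\end{abstract}

\tableofcontents

\section{Introduction}

This paper applies $S^1$-equivariant symplectic homology to the multiplicity conjecture, which predicts that a smooth star-shaped hypersurface $\Sigma\subset\R^{2n}$ carries at least $n$ prime closed characteristics~\cite{Ek,CGG}. We prove the conjecture under one inequality between two Morse type numbers. This inequality excludes no degeneracy and no value of the index. We do not prove the conjecture in full, and we describe below the case which remains open. Since the conjecture is known for $n=2$~\cite{CH,GHHM}, we assume throughout that $n\ge3$.

\medskip
\noindent{\sc Morse theoretic background.}
An isolated closed characteristic $y$, prime or not, has a mean index $\Delta(y)$ and a rational {\bf local equivariant cohomology} $CH^*(y)$, which we recall in~\S\ref{sec:local}. The latter is supported in
$$
[\mu_-(y),\mu_+(y)]\subset[\Delta(y)-n+1,\Delta(y)+n-1],
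$$
where $\mu_\pm$ are the semicontinuous extensions of the Conley--Zehnder index. The {\bf Morse type numbers} of $\Sigma$ are
$$
M_j:=\sum_y\dim CH^j(y),\qquad j\in\Z .
$$
If $\Sigma$ is nondegenerate, $M_j$ is the number of good orbits of index $j$. The $M_j$ satisfy Morse inequalities with respect to the positive $S^1$-equivariant symplectic homology of the ball, which has rank one in degrees $n+1,n+3,\dots$ and vanishes otherwise~\cite{V,LLW,BO}.

For degenerate hypersurfaces, the bound $n$ was proved by \c{C}ineli, Ginzburg and G\"urel~\cite{CGG} under the assumption of dynamical convexity, $\mu_-\ge n+1$. For nondegenerate hypersurfaces it is known under weaker conditions, which exclude certain low indices or small mean indices. See Long and Zhu~\cite{LZ}, Duan, Liu, Long and Wang~\cite{DLLW}, Abreu and Macarini~\cite{AM}, and Fan and Zhao~\cite{FZ}.

\medskip
\noindent{\sc Main results.}
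We say that $\Sigma$ is {\bf of finite type} if it carries finitely many prime closed characteristics. Our first result is the following.

\begin{theorem}\label{thm:mult}
Let $\Sigma$ be of finite type. If $M_{n+1}>2M_{n-1}$, then $\Sigma$ carries at least $n$ prime closed characteristics.
\end{theorem}

The second result has no assumption other than finiteness. It can be read as a criterion for the existence of infinitely many closed characteristics.

\begin{theorem}\label{thm:stab}
Let $\Sigma$ be of finite type. The Morse type numbers are finite and satisfy
$$
M_j\le M_{j+2}\ \ (j\in\Z),\qquad M_j=M_{j+2}\ \ (j\ge n),\qquad M_{n+1}=M_n+1 .
$$
\end{theorem}

The main difficulty in Theorem~\ref{thm:mult} is visible on the noncompact hypersurface $\partial E(a_1,\dots,a_r)\times\C^{n-r}$, where $E(a_1,\dots,a_r)$ is an irrational ellipsoid. After a small perturbation it has only $r$ prime orbits, which are degenerate maxima in the last $n-r$ directions, and it has the Morse type numbers of an ellipsoid in $\C^n$. We must show that a compact hypersurface cannot imitate this example.

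We call a prime orbit $x$ {\bf extremal} if, for all $\eta>0$ and $N\ge1$, there are a multiple $k$ of $N$ and a degree $j>k\Delta(x)+n-1-\eta$ such that $CH^j(x^k)\ne0$. We call $x$ {\bf irrationally elliptic} if its linearized return map is semisimple, with eigenvalues on the unit circle, none of which is a root of unity.

\begin{theorem}\label{thm:extremal}
On a hypersurface of finite type, every extremal closed characteristic is irrationally elliptic.
\end{theorem}

A totally degenerate extremal orbit is a symplectically degenerate maximum. Such orbits were discovered by Hingston~\cite{Hi1,Hi2}, and are central to Ginzburg's proof of the Conley conjecture~\cite{Gi}. For simple Reeb orbits, the fact that they force infinitely many orbits is due to Ginzburg, Hein, Hryniewicz and Macarini~\cite{GHHM}. Theorem~\ref{thm:extremal} allows additional irrational rotations, with no Diophantine or nonresonance condition, and it allows the degenerate part to be flat. Under dynamical convexity such orbits are excluded by an index computation~\cite{CGG2}, which is not available here.

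\medskip
\noindent{\sc Examples.}
We give two applications.

\smallskip\noindent{\it Missing degrees.}

\begin{corollary}\label{cor:missing}
Assume that there is one degree $j\ge n-1$ such that $CH^j(y)=0$ for all isolated closed characteristics $y$. Then $\Sigma$ carries at least $n$ prime closed characteristics. This applies if $\mu_-\ge n$ for all orbits, and also if all local cohomologies are concentrated in degrees of the same parity.
\end{corollary}

\begin{proof}
We may assume that $\Sigma$ is of finite type. Theorem~\ref{thm:stab} gives $M_{n+1}=M_{n+3}=\dots\ge1$, so that either $j=n-1$ or $j\equiv n \pmod 2$. In the second case the same theorem gives $M_i=0$ for all $i\equiv n\pmod 2$. The Morse inequalities are then equalities, and $M_{n-1}=0$. In both cases Theorem~\ref{thm:mult} applies.
\end{proof}

\smallskip\noindent{\it Elliptic orbits.}
The next statement is proved in~\S\ref{sec:proofs}. In the dynamically convex case it recovers a theorem of~\cite{CGG2}, which was preceded by work of Li, Liu and Wang~\cite{LiLW}.

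\begin{corollary}\label{cor:elliptic}
A hypersurface of finite type carries at least $2(M_{n+1}-M_{n-1})$ irrationally elliptic prime closed characteristics.
\end{corollary}

\noindent{\sc Ramifications.}
By the above results, a counterexample to the multiplicity conjecture must satisfy
$$
1\le M_{n-1}\le M_{n+1}\le 2M_{n-1},\qquad M_{n+2i}=M_{n+2i+1}-1=M_{n+1}-1\quad(i\ge0).
$$
Our methods do not exclude this case. When $M_{n-1}=M_{n+1}$ they produce no extremal orbit at all. We also note that Theorem~\ref{thm:mult} neither implies nor follows from the nondegenerate results of~\cite{DLLW,FZ}.

\medskip
\noindent{\sc Structure of the paper.}
In~\S\ref{sec:filtered} we set up a finite dimensional model for filtered symplectic homology. In~\S\ref{sec:morse} we prove Theorem~\ref{thm:stab}, and we deduce Theorem~\ref{thm:mult} from Theorem~\ref{thm:extremal}. We borrow from~\cite{CGG}, which builds on Shelukhin~\cite{Sh}, the idea of combining the Smith inequality with a uniform vanishing theorem. We add the observation that, by the Gysin sequence, equality in the Smith inequality makes equivariant cohomology a free module. In~\S\ref{sec:normal} we construct a symmetric model near an extremal orbit. In~\S\ref{sec:cont} we prove Theorem~\ref{thm:extremal} by showing that a continuation map of this model is both zero and nonzero.

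\section{Filtered homology of a star-shaped hypersurface}\label{sec:filtered}

From now on $\Sigma$ is of finite type. We write $\Sigma=\{H=1\}$, with $H:\C^n\to\R$ positively homogeneous of degree two. The Reeb flow is given by $\dot z=i\nabla H(z)$, and $\nabla H$ is globally Lipschitz. A {\bf period} is the period of some closed characteristic, prime or not. We denote by $\av{\cdot}$ the average over $S^1=\R/\Z$. For a loop $z=\sum z_ke^{2\pi iks}$ in $H^{1/2}(S^1,\C^n)$ we set
$$
A(z):=\pi\sum k|z_k|^2,\qquad \Phi_t(z):=A(z)-t\av{H(z)} .
$$
The nonzero critical points of $\Phi_t$ are the multiples of the closed characteristics of period $t$.

\subsection{The finite dimensional model}

Let $V$ be the space of loops with modes $|k|\le\nu$, and let $V^{\le0}\subset V$ be spanned by the modes $k\le 0$. If $\nu$ is large compared to $t$, then $\Phi_t$ is strictly concave in the modes $k<-\nu$ and strictly convex in the modes $k>\nu$. Taking the saddle value in these modes gives the Amann--Zehnder reduction $F_t:V\to\R$~\cite{AZ}. This is an $S^1$-invariant $C^1$ function, homogeneous of degree two and strictly decreasing in $t$. It has the same critical points as $\Phi_t$ and is smooth near the nonzero ones. For $t>0$ not a period, and for a field $\F$, we put
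$$
Y_t:=\{v\in V:|v|=1,\ F_t(v)\le0\},\qquad X^j_t(\F):=\widetilde H^{j+2n\nu+n-1}(Y_t;\F).
$$
Increasing $\nu$ suspends $Y_t$, so that $X_t$ does not depend on $\nu$. We apply the same shift of degree to relative and to equivariant cohomology. The space $Y_t$ contains the constant loops of unit length, which are fixed by $S^1$. For small $t$ it is equivalent to the unit sphere of $V^{\le0}$, and $X_t$ has rank one, in degree $n$.

\subsection{Local cohomology}\label{sec:local}

Let $a$ be a period, and let $a\pm$ denote nearby values on either side. The cohomology of $(Y_{a+},Y_{a-})$ is a direct sum over the orbits $y=x^k$ of period $a$. The summand of $y$ is the cohomology of $S^1\times_{\Z/k}\mathcal C_y$, where $\mathcal C_y$ is the local pair of sublevel sets in a slice normal to the critical circle. We denote by $C^*(y)$ the cohomology of $\mathcal C_y$, and we define
$$
CH^*(y):=C^*(y;\Q)^{\Z/k},\qquad m_y(q):=\sum_j\dim CH^j(y)\,q^j .
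$$
These are the critical modules of~\cite{V,LLW}, graded by the Conley--Zehnder index. The groups $C^*(y)$ are invariant under deformations of $H$ for which $y$ stays uniformly isolated.

Consider a prime orbit $x$ with mean index $\Delta$, and its linearized return map. Let $2m$ be the dimension of the generalized eigenspace of the roots of unity. Let $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_r}$ be the other unit eigenvalues of the first kind in the sense of Krein, repeated with multiplicity. Then $m+r\le n-1$, with equality if and only if $x$ is elliptic. We set
$$
\mu_k:=k\Delta+\sum_{s=1}^r\big(1-2\{k\theta_s\}\big),
$$
where $\{\cdot\}$ is the fractional part. We use the following standard consequence of the Gromoll--Meyer lemmas and of the iteration formula for the index (see~\cite{GM}, \cite[\S4]{LLW} and~\cite[Ch.~8--9]{Lo}).

\begin{proposition}\label{prop:GM}
There is an integer $N$, divisible by the orders of all roots of unity in the spectrum, such that $N(\Delta-2\sum\theta_s)\in2\Z$ and the following holds. After their degrees have been lowered by $\mu_k$, the groups $C^*(x^k;\Z)$ and $CH^*(x^k)$ are finitely generated, are supported in $[-m,m]$, and depend only on $k$ modulo $N$. If $m=0$ and $r=n-1$, then $m_{x^k}(q)=q^{\mu_k}$ for all $k$.
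\end{proposition}

We fix one $N$ for all prime orbits. If $x$ is extremal, Proposition~\ref{prop:GM} shows that
\begin{equation}\label{eq:extremal}
m+r=n-1,\qquad C^{\mu_k+m}(x^k;\Q)\ne0\quad\mbox{whenever } N\mid k,
\end{equation}
and that the numbers $\{k\theta_s\}$ can be made simultaneously arbitrarily small with $N\mid k$. In particular the eigenvalues $e^{2\pi i\theta_s}$ are Krein-definite, hence semisimple. Thus Theorem~\ref{thm:extremal} amounts to the statement that $m=0$.

The {\bf slope} of an orbit is the ratio of its mean index to its period.

\subsection{Uniform vanishing}

The following is our version of a theorem of Ginzburg and Shon~\cite{GS}.

\begin{lemma}\label{lem:depth}
There is $C>0$ such that $Y_t\subset Y_{t'}$ is null-homotopic whenever $t'\ge t+C$. Consequently $\dim X_t(\F)$ is bounded independently of $t$ and $\F$, and every degree occurring in $X_t(\F)$ lies at uniformly bounded distance from $\sigma t$, for the slope $\sigma$ of some orbit.
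\end{lemma}

\begin{proof}
For a weight $\chi\ge0$ on $S^1$, the functional $A-\av{\chi H}$ has nonzero critical points if and only if $\av{\chi}$ is a period. Choose weights $\chi_1,\chi_2$ of average one with disjoint supports. By linear interpolation of the weights, we may replace $\Phi_t$ and $\Phi_{t'}$ by
$$
\Phi:=A-t\av{\chi_1H},\qquad \Phi':=\Phi-(t'-t)\av{\chi_2H}.
$$
Choose a smooth loop $v$ with $A(v)>0$ whose support lies in $\{\chi_2>0\}$. We have $A(z+sv)=A(z)+s\,dA_v(z+sv)-s^2A(v)$. If $t'-t$ exceeds a constant depending only on $v,\chi_2,H$, the Cauchy--Schwarz inequality gives
$$
\Phi'(z+sv)\le\Phi(z)-s^2A(v)/2 .
$$
Passing to saddle values we obtain $F'(u+s\bar v)\le F(u)-s^2A(v)/2$, where $\bar v$ is the projection of $v$ to $V$. Letting $s\to\infty$ and normalizing, we obtain the null-homotopy.

It follows that $X^j_t$ injects into $H^{j+1}(Y_{t'},Y_t)$ for some $t'\le t+C+1$. This pair involves a bounded number of orbits, and we conclude by Proposition~\ref{prop:GM}.
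\end{proof}

\section{Morse type numbers}\label{sec:morse}

\subsection{The Gysin sequence modulo $p$}

Let $p$ be a prime such that no $C^*(y;\Z)$ has $p$-torsion. This excludes finitely many primes. We denote by $P_t(q)$ the Poincar\'e polynomial of $X_t(\F_p)$, and by $u$ the generator of $H^2(BS^1;\F_p)$. We call $t$ {\bf free} if $\widetilde H^*_{S^1}(Y_t;\F_p)$ is a free $\F_p[u]$-module.

\begin{lemma}\label{lem:free}
There are arbitrarily long intervals in which every $t$ that is not a period is free.
\end{lemma}

\begin{proof}
If $\nu$ is divisible by $p$, the fixed set of $\Z/p\subset S^1$ in $Y_t$ is $Y_{t/p}$. The Smith inequality gives $P_{t/p}(1)\le P_t(1)$. By Lemma~\ref{lem:depth}, the function $P_t(1)$ attains its maximum, and it does so on an interval $U$. Hence equality holds in the Smith inequality for all $t\in p^iU$, $i\ge1$, which are not periods. For such $t$ the Borel spectral sequence of the $\Z/p$-action degenerates~\cite[Ch.~VII]{Br}, so that $\widetilde H^*_{\Z/p}(Y_t)$ has Poincar\'e series $P_t/(1-q)$.

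The Borel construction for $\Z/p$ is a circle bundle over the one for $S^1$, with Euler class $pu=0$. Its Gysin sequence therefore splits into short exact sequences, and $\widetilde H^*_{S^1}(Y_t)$ has Poincar\'e series $P_t/(1-q^2)$. Thus the Borel spectral sequence of the $S^1$-action degenerates as well, and $t$ is free.
\end{proof}

\begin{lemma}\label{lem:step}
Let $a$ be a period such that $a\pm$ are free, and such that all orbits of period $a$ have multiplicity prime to $p$. Let $m_a:=\sum m_y$, the sum being over these orbits. Then
$$
q^{-1}m_a\le P_{a-}\ \mbox{ coefficientwise},\qquad P_{a+}=P_{a-}+(q-q^{-1})\,m_a .
$$
\end{lemma}

In other words, when $t$ crosses $a$, each exponent of $P_t$ either stays fixed or increases by $2$. The number of exponents which move from $j-1$ to $j+1$ is the coefficient of $q^j$ in $m_a$.

\begin{proof}
The relative equivariant cohomology is $R:=\bigoplus_yC^*(y;\F_p)^{\Z/k}$. It is annihilated by $u$, and its Poincar\'e polynomial is $m_a$. Since $R$ is torsion and $a+$ is free, we have a short exact sequence
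$$
0\to\widetilde H^*_{S^1}(Y_{a+})\to\widetilde H^*_{S^1}(Y_{a-})\to R^{*+1}\to0 .
$$
The equality follows by comparing Poincar\'e series. The inequality follows because $R^{*+1}$ is a quotient of $\widetilde H^*_{S^1}(Y_{a-})/u\simeq X^*_{a-}$.
\end{proof}

\subsection{Recurrence}

We use index recurrence in the manner of~\cite{LZ,GG}. Let $x_i$ be the prime orbits, with periods $a_i$, mean indices $\Delta_i$ and angles $\theta_{is}$. Consider the linear flow on a torus
$$
w(T):=\big(T/(Na_i),\ T\theta_{is}/a_i\big)_{i,s}\quad\mbox{mod } 1 .
$$
Assume that $w(T)$ is close to $0$. Let $k_i$ be the multiple of $N$ nearest to $T/a_i$, and let $\eps_{is}$ be the difference between $k_i\theta_{is}$ and the nearest integer. The numbers $k_ia_i-T$ and $\eps_{is}$ are small, and they are linear functions of $w(T)$. The number $k_i\Delta_i-2\sum_s\eps_{is}$ is an even integer close to $T\Delta_i/a_i$. It therefore depends only on the slope $\sigma$ of $x_i$, and we denote it by $d_\sigma$. By Proposition~\ref{prop:GM} we have
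\begin{equation}\label{eq:jump}
m_{x_i^{k_i+k}}=q^{d_\sigma}\,m_{x_i^k}
\end{equation}
for $k\ge1$ in any prescribed bounded range, provided that $w(T)$ is close enough to $0$. Moreover, the value of $\mu_{k_i}$ for $x_i$ is $d_\sigma+\sum_s\mathrm{sign}\,\eps_{is}$.

\begin{lemma}\label{lem:T}
Let $L>0$ and let $w_0$ lie in the closure of $w(\R)$. There are arbitrarily large $T$, with $w(T)$ arbitrarily close to $w_0$, for which there is a prime $p$ such that Lemma~\ref{lem:step} applies to every period in $[T-L,T+L]$.
\end{lemma}

\begin{proof}
Choose $T_0>L+1$ with $w(T_0)$ close to $w_0$. Choose $p$ larger than all the numbers $(T_0+L+1)/a_i$. Consider the times $T_1$ for which all $T_1/(pNa_i)$ and $T_1\theta_{is}/a_i$ are very close to integers. They form a set with bounded gaps. Hence we can place $T:=T_0+T_1$ far inside one of the intervals of Lemma~\ref{lem:free}. Every orbit with period in $[T-L,T+L]$ has multiplicity congruent modulo $p$ to one of $1,\dots,p-1$.
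\end{proof}

We call $T$ {\bf admissible} if it is given by Lemma~\ref{lem:T}, with $L$ large, $w(T)$ close to $0$ depending on $L$, and $T$ large depending on $L$. We may assume that $T\pm L$ are not periods. For $t\in[T-L,T+L]$, Lemma~\ref{lem:depth} splits $P_t$ as a sum $\sum_\sigma P_t^\sigma$, where $P^\sigma_t$ collects the exponents near $\sigma t$. Lemma~\ref{lem:step} then holds for each slope separately. We put $h:=\frac12\min a_i$, and we denote by $M^\sigma(q)=\sum M_j^\sigma q^j$ the sum of the $m_y$ over all orbits of slope $\sigma$.

\begin{proposition}\label{prop:strands}
Let $T$ be admissible. If $M^\sigma=0$, then $P^\sigma_{T+h}=0$. Otherwise $\sigma>0$ and
\begin{equation}\label{eq:strands}
q^{-d_\sigma}P^\sigma_{T+h}=(q^{-1}-q)\,M^\sigma .
\end{equation}
This Laurent polynomial has degree at most $n$, and its coefficient of $q^n$ is
\begin{equation}\label{eq:top}
M^\sigma_{n+1}-M^\sigma_{n-1}=\sum_{x_i\ \mathrm{of\ slope}\ \sigma}\dim CH^{d_\sigma+n-1}(x_i^{k_i}).
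\end{equation}
\end{proposition}

\begin{proof}
Assume that $M^\sigma=0$. The orbits of slope $\sigma$ with period in $[T-L,T+L]$ have multiplicity prime to $p$, so that they contribute nothing to the relative cohomology modulo $p$. The injection in the proof of Lemma~\ref{lem:depth} then gives $P^\sigma_{T+h}=0$.

In general, Lemma~\ref{lem:step} and~\eqref{eq:jump} give
\begin{equation}\label{eq:forward}
P^\sigma_{T+L}-P^\sigma_{T+h}=(q-q^{-1})\,q^{d_\sigma}M^\sigma_L .
\end{equation}
Here $M^\sigma_L$ is the sum of the $m_{x_i^k}$ over the prime orbits of slope $\sigma$ and over $1\le k\le L/a_i+O(1)$. We differentiate at $q=1$. By Lemma~\ref{lem:depth}, the number $2M^\sigma_L(1)$ is at most $P^\sigma_{T+h}(1)\cdot(\sigma L+O(1))$, and the first factor is uniformly bounded. If $M^\sigma\ne0$, then $M^\sigma_L(1)\to\infty$ as $L\to\infty$ by periodicity. Hence $\sigma>0$. It now follows from~\eqref{eq:forward} that~\eqref{eq:strands} holds in all degrees below $\sigma L-O(1)$.

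Next we apply Lemma~\ref{lem:step} between $T-L$ and $T+h$. The exponents of $P^\sigma_{T-L}$ are less than $d_\sigma$. The orbits $x_i^k$ with $k<k_i$ have mean index less than $d_\sigma$, so that their local cohomology lies in degrees less than $d_\sigma+n-1$. The orbits $x_i^{k_i}$ have local cohomology in degrees at most $d_\sigma+n-1$. Therefore the left hand side of~\eqref{eq:strands} has degree at most $n$, with coefficient of $q^n$ given by the right hand side of~\eqref{eq:top}. Since $L$ is arbitrary, the right hand side of~\eqref{eq:strands} has degree at most $n$ too, and the equality holds in all degrees.
\end{proof}

\subsection{Proofs of the counting results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Only positive slopes contribute, so that each $M_j$ is finite and $M_j=0$ for $j\ll0$. The coefficient of $q^j$ in~\eqref{eq:strands} is $M^\sigma_{j+1}-M^\sigma_{j-1}$. It is nonnegative, and it vanishes for $j>n$. This proves the first two assertions.

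Each pair $S^1\times_{\Z/k}\mathcal C_y$ has Euler characteristic zero, so that $P_t(-1)=(-1)^n$ for all $t$. We evaluate~\eqref{eq:strands} at $q=-1$ and sum over $\sigma$. The coefficients of degree $j\equiv n\pmod 2$ add up to $M_{n+1}$, and the others add up to $M_n$. Hence $M_{n+1}-M_n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult} and of Corollary~\ref{cor:elliptic}]
Let $T$ be admissible. There are finitely many prime orbits, and $k_i\Delta_i-d_\sigma$ is as small as we please. Hence, if $w(T)$ is close enough to $0$, every $x_i$ which contributes to~\eqref{eq:top} is extremal. By Theorem~\ref{thm:extremal} it is irrationally elliptic. It therefore contributes exactly $1$, and all its $\eps_{is}$ are positive. Thus there are exactly
$$
A_\sigma:=M^\sigma_{n+1}-M^\sigma_{n-1}
$$
such orbits of slope $\sigma$. We call them the {\bf top orbits} at $T$.

By Lemma~\ref{lem:T} there is an admissible $T'$ with $w(T')$ so close to $-w(T)$ that the signs of all the $\eps_{is}$ are reversed. (Such complementary jumps go back to~\cite{DLW}.) Let $k_i'$ and $d'_\sigma$ be the corresponding data. If $x_i$ is a top orbit at $T$, then $CH^*(x_i^{k_i'})$ has rank one, in degree $d'_\sigma-n+1$. In particular $x_i$ is not a top orbit at $T'$. We have found $2\sum_\sigma A_\sigma$ irrationally elliptic orbits, which proves the Corollary.

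Assume now that $M_{n+1}>2M_{n-1}$. Then some slope $\sigma$ satisfies $2A_\sigma>M^\sigma_{n+1}$. We follow the exponents of $q^{-d'_\sigma}P_t^\sigma$ which have the parity of $n$, as $t$ goes from $T'-h$ to $T'+h$. By~\eqref{eq:strands} there are $M^\sigma_{n+1}$ of them, counted with multiplicity, and $A_\sigma$ of them end at $n$. By Lemma~\ref{lem:step}, at least $A_\sigma$ of them move from $-n$ to $-n+2$ at some moment. Hence one exponent travels all the way from $-n$ to $n$. It increases by at most $2$ at each period, so that the interval $(T'-h,T'+h)$ contains at least $n$ periods. Each prime orbit has only one iterate with period in this interval. The Theorem follows.
\end{proof}

\section{Normal forms}\label{sec:normal}

Birkhoff's normal form is of no use near a flat degenerate maximum. We shall instead work modulo powers of the ideal which defines the fixed points. The first step below is a version of the interpolation of a near-identity map by an autonomous flow, cf.~\cite{BG}.

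\subsection{Symplectic germs}

We consider smooth germs at $0\in\C^{n-1}$, and we denote by $\fm$ the maximal ideal. Let $I\subset\fm$ be a finitely generated ideal. A family of germs is said to lie in $I^c$ if it does so with coefficients which are smooth in the parameters. We denote by $\varphi_e^t$ the flow of $\dot y=i\nabla e$. If $\nabla e\in I$, then $\varphi^t_e\equiv\id$ modulo $I$.

\begin{lemma}\label{lem:average}
Let $u_\lambda$, $\lambda\in[0,1]^2$, be a family of germs with $u_\lambda\equiv\id$ modulo $I$. If all $du_\lambda(0)$ are close enough to the identity, depending only on $n$ and $c\ge0$, then $f\mapsto\int f\circ u_\lambda\,d\lambda$ induces an automorphism of $I^c/I^{c+1}$.
\end{lemma}

\begin{proof}
We have $f\circ u_\lambda-f\in I$ for all $f$, so that $u_\lambda$ acts on $I^c/I^{c+1}$ by a module map. If $f\in\fm^2$, then $f\circ u_\lambda-f\in\fm I$. Hence the action on $I/\fm I$ is trivial on the image of $I\cap\fm^2$, and it is given by $du_\lambda(0)$ on the quotient. The average of the actions on $\mathrm{Sym}^c(I/\fm I)$ is therefore block triangular, with diagonal blocks close to the identity. It is thus surjective on $I^c/\fm I^c$, and also on $I^c/I^{c+1}$ by Nakayama's lemma. A surjective endomorphism of a finitely generated module is bijective.
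\end{proof}

A symplectic germ $\psi$ close to the identity has a {\bf generating function} $W$, defined by
$$
\psi(y)-y=i\nabla W\Big(\frac{y+\psi(y)}2\Big).
$$
The components of $\nabla W$ and those of $\psi-\id$ generate the same ideal. We denote by $\Gen(e)$ the generating function of the time one map of a Hamiltonian $e$, with the additive constant fixed by the action. Then
\begin{equation}\label{eq:variation}
\partial_\lambda\Gen(e_\lambda)(y)=\int_0^1(\partial_\lambda e_\lambda)(\gamma_{\lambda,y}(t))\,dt,
\end{equation}
where $\gamma_{\lambda,y}$ is the trajectory of $e_\lambda$ whose endpoints have midpoint $y$.

For $c\ge3$, let $\Gamma_c$ be the group of time one maps of time-dependent Hamiltonians in $I^c$. It is normalized by every symplectic germ which preserves $I$. Consider two generating functions which vanish at $0$ and have gradients in $I$. By~\eqref{eq:variation} and linear interpolation, they agree modulo $I^c$ if and only if the corresponding maps agree modulo $\Gamma_c$.

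\begin{proposition}\label{prop:normal}
Let $a\ge3$, let $g$ be a symplectic germ fixing $0$, and let $p\ge1$ be an integer. Assume that the eigenvalues of $dg(0)^p$ lie on the unit circle and are close enough to $1$, depending only on $a$ and $n$. Let $I$ be generated by the components of $g^p-\id$. In suitable symplectic coordinates we have
$$
g\equiv S\circ\varphi_e^{1/p}\quad\mbox{modulo }\Gamma_a .
$$
Here $S$ is a unitary map with $S^p=\id$, and $e$ is an $S$-invariant germ which vanishes at $0$ and whose gradient generates $I$. The matrix $ie''(0)$ is the principal logarithm of $dg(0)^p$.
\end{proposition}

\begin{proof}
After a linear symplectic conjugation, $dg(0)^p$ is close to the identity. Let $W$ be the generating function of $g^p$, with $W(0)=0$. The ideal $I=(\nabla W)$ is invariant under $g$.

\smallskip\noindent{\it Step 1. There is $e$ with $\Gen(e)\equiv W$ modulo $I^{a+1}$.}
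For a small symmetric matrix $B$, write
$$
2\,\mathrm{artanh}(iB/2)=i\big(B+B\,\beta(B)\,B\big),
$$
where $\beta$ is a power series with symmetric values and $\beta(0)=0$. Put
$$
e:=W+\tfrac12\,\beta(W'')\nabla W\cdot\nabla W .
$$
Then $\nabla e$ generates $I$. If $W$ were a polynomial of degree two, we would have $\Gen(e)=W$. This is the Cayley transform formula when $W''$ is invertible, and it follows by continuity otherwise.

In general, fix $y_0$, and add a linear function to $W$ so that its gradient at $y_0$ becomes an independent parameter $\xi$. The trajectory with midpoint $y_0$ stays within distance $O(|\xi|)$ of $y_0$. In this region, replacing $W$ by its $2$-jet at $y_0$ changes $e$ by $O(|\xi|^3)$. By~\eqref{eq:variation}, the value of $\Gen(e)-W$ at $y_0$ is $O(|\xi|^3)$. It is a smooth function of $(y_0,\xi)$, so that it is a cubic form in $\xi$ with smooth coefficients. Setting $\xi=\nabla W(y_0)$ we obtain $\Gen(e)-W\in I^3$.

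Now let $c\ge3$. Adding an element of $I^c$ to $e$ changes the trajectories only by terms in $I^2$. By~\eqref{eq:variation}, it changes $\Gen(e)$ modulo $I^{c+1}$ through an operator as in Lemma~\ref{lem:average}. We can thus remove the errors of orders $c=3,\dots,a$ successively.

\smallskip\noindent{\it Step 2. We have $e\circ g-e\in I^{a+1}$.}
The germ $e\circ g$ has gradient in $I$, and it has the same Hessian at $0$ as $e$. Its time one map is $g^{-1}\varphi_e^1g\equiv g^p$ modulo $\Gamma_{a+1}$. Hence $\Gen(e\circ g)-\Gen(e)\in I^{a+1}$. We apply~\eqref{eq:variation} to the segment joining $e$ to $e\circ g$. The claim then follows from Lemma~\ref{lem:average}, by induction on $c$.

It follows that $g$ commutes with $\varphi_e^t$ modulo $\Gamma_{a+1}$. Thus $\sigma:=g\circ\varphi_e^{-1/p}$ satisfies $\sigma^p\in\Gamma_{a+1}$, and in particular $\sigma^p\equiv\id$ modulo $I^a$.

\smallskip\noindent{\it Step 3. Averaging.}
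Let $S:=d\sigma(0)$ and $\Theta:=\frac1p\sum_{j=0}^{p-1}S^{-j}\sigma^j$. Then $\Theta\circ\sigma\equiv S\circ\Theta$ modulo $I^a$. Hence $\sigma_1:=\Theta^{-1}S\Theta$ satisfies $\sigma_1^p=\id$ and agrees with $\sigma$ modulo $I^a$. By the homotopy formula, the $\sigma_1$-average of the symplectic form $\omega$ differs from $\omega$ by the differential of a $1$-form with coefficients in $I^a$. Moser's method conjugates $\sigma_1$ to a symplectic germ $\sigma_2$, still congruent to $\sigma$ modulo $I^a$.

The generating function $R$ of $\sigma_2^{-1}\sigma$ has gradient in $I^a$. If $R$ is any function with this property, then $R\circ u-R\in I^a$ whenever $u\equiv\id$ modulo $I$. Therefore, modulo $\Gamma_a$, the map $\varphi_R^1$ has generating function $R$, depends additively on $R$, and commutes with $\varphi_e^t$. We obtain $g\equiv\sigma_2\varphi^1_R\varphi_e^{1/p}$. Conjugating $g$ by a map $\varphi^1_{R'}$ of the same kind changes $R$ by $\pm(R'\circ\sigma_2-R')$. We may thus assume that $R$ is $\sigma_2$-invariant. We replace $e$ by the $\sigma_2$-average of $e+pR$, which differs from $e+pR$ by an element of $I^a$. Finally, the equivariant Darboux theorem makes $\sigma_2$ linear and unitary.
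\end{proof}

\subsection{The model near an extremal orbit}

Let $x$ be an extremal prime orbit, with return map $g$. We fix $a:=40$, and we fix $0<\eps\le1/(40n)$ small enough for Proposition~\ref{prop:normal}.

Consider the closure of the multiples of $(N\theta_1,\dots,N\theta_r)$ in the torus $\R^r/\Z^r$. By~\S\ref{sec:local}, its Lie algebra contains a vector with positive entries, and hence an integer vector $(c_1,\dots,c_r)$ with positive entries. Choose a prime $\ell$ larger than all the $c_s$. We can find a multiple $p_0$ of $N$ such that each $\{p_0\theta_s\}$ is slightly larger than $c_s/\ell$. The integer $p:=\ell p_0$, which from now on plays the role of an order of iteration, satisfies
$$
0<\{p\theta_s\}<\eps,\qquad \lfloor p\theta_s\rfloor\equiv c_s\pmod\ell .
$$
We apply Proposition~\ref{prop:normal}. We can choose coordinates $y=(z,w)\in\C^r\times\C^m$ in which $S$ is diagonal and the quadratic part of $e$ is
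\begin{equation}\label{eq:e2}
e_2(z,w)=\sum_s\pi\{p\theta_s\}|z_s|^2+e_w(w),
\end{equation}
where the linear flow of $e_w$ is unipotent. The map $S^{p_0}$ fixes $w$ and multiplies $z_s$ by $e^{2\pi ic_s/\ell}$. We let the generator of $G:=\Z/\ell$ act on $\C^n=\C\times\C^{n-1}$ by $(z_0,y)\mapsto(z_0,S^{p_0}y)$.

We rescale $\Sigma$ so that $x^p$ has period one. Choose integers $n_1,\dots,n_{n-1}$ such that $R_\theta:=\mathrm{diag}(e^{2\pi in_s\theta/p})$ satisfies $R_1=S$. The quadratic form
$$
K(z_0,y):=p\pi|z_0|^2+\sum_s\pi n_s|y_s|^2
$$
has a $1$-periodic flow. Writing $\theta:=\arg z_0/2\pi$, we consider near the {\bf axis} $\{y=0\}$ the hypersurface
\begin{equation}\label{eq:hyp}
K+e(R_\theta^{-1}y)+\kappa(\theta,R_\theta^{-1}y)=1 ,
\end{equation}
where $\kappa(\theta,\cdot)\in I^a$ and $\kappa$ is supported in $0<\theta<1$. The axis meets it in a closed characteristic of period $1/p$. For a suitable $\kappa$, the return map of this orbit is $g$.

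\begin{lemma}\label{lem:global}
For a suitable choice of the $n_s$, there is a homogeneous symplectomorphism of $\C^n\setminus\{0\}$, isotopic to the identity through such maps, which sends $x$ to the axis and a neighbourhood of $x$ in $\Sigma$ to~\eqref{eq:hyp}.
\end{lemma}

\begin{proof}
The two orbits have the same period and the same return map. By Moser's method, they have strictly contactomorphic neighbourhoods. It is enough to extend this germ to a contactomorphism of the standard sphere which is contact isotopic to the identity.

Any two positively transverse loops in $S^{2n-1}$ are homotopic through transverse loops~\cite[\S14.2]{EM}. A generic such homotopy is an isotopy since $n\ge3$, and it extends to a contact isotopy~\cite[\S2.6]{Ge}. We may thus assume that the germ fixes a transverse knot pointwise. Its derivative defines a loop in the conformal symplectic group. Changing $n_1$ by $p$ changes the class of this loop by $\pm1$, so that we can make the loop contractible. By Gray's argument relative to the knot, the germ is then contact isotopic to the identity. We conclude by cutting off the contact Hamiltonian.
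\end{proof}

We replace $\Sigma$ by its image, and we keep the notation $H$. Near the axis, let $H_0$ be the function homogeneous of degree two whose level one is~\eqref{eq:hyp} with $\kappa=0$. We put $E:=H_0-K$, so that $E=e(R_\theta^{-1}y)$ on $\{H_0=1\}$. Both $H_0$ and $E$ are invariant under $G$ and under the flow of $K$. For $j\in\Z$, the substitution $z(s)=\varphi_K^{js}\zeta(s)$ gives $A(z)=A(\zeta)+j\av{K(\zeta)}$, and therefore
\begin{equation}\label{eq:fj}
\frac{A(z)}{\av{H_0(z)}}-j=\frac{A(\zeta)-j\av{E(\zeta)}}{\av{H_0(\zeta)}}=:f_j(\zeta).
\end{equation}

\begin{lemma}\label{lem:min}
The germ $e$ has a strict local minimum at $0$.
\end{lemma}

\begin{proof}
We scale $\kappa$ to zero. Along this deformation the generating function of the $p$-th return map changes only by an element of $I^a$, so that its gradient always generates $I$. Hence $x^p$ stays uniformly isolated, and $C^*(x^p)$ can be computed from $f_1$.

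The function $f_1$ is invariant under translations of $\zeta$ in time, and the critical circle consists of constant loops. The Hessian is nondegenerate on the nonconstant modes, and it remains so when $E$ is scaled to zero, because the eigenvalues of $ie''(0)$ are small. The Lyapunov--Schmidt reduction along these modes is thus the restriction of $f_1$ to the constant loops. On a slice this restriction is $-e$. Let $d:=p\Delta(x)-2\sum\{p\theta_s\}$ be the index of the loop $\varphi_K$. By the normalization of the Conley--Zehnder index, $C^{d-n+1+i}(x^p)$ is the critical group of $-e$ in degree $i$. Since $\mu_p+m=d+n-1$, it follows from~\eqref{eq:extremal} that this group is nonzero for $i=2n-2$. An isolated critical point with nonzero critical group in the top degree is a strict local maximum.
\end{proof}

It follows that $|\nabla e|^2\le Ce$ near $0$, and therefore $\kappa=O(e^{20})$. We extend $E$ to $\C^n$ by interpolating with a large multiple of $|\zeta|^2$, using a cut-off function of $|y|/|z_0|$. We obtain functions $E$ and $H_0=K+E$ on $\C^n$ with the following properties.
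\begin{itemize}
\item[(i)] They are homogeneous of degree two, smooth away from $0$, $G$-invariant, and they Poisson commute.
\item[(ii)] We have $H_0>0$ away from $0$, and $E\ge0$, with equality exactly on the axis. In particular $|\nabla E|\le C\sqrt E$, and $\sqrt E$ is Lipschitz.
\item[(iii)] We have $|H-H_0|\le C|\zeta|^2\,(E/|\zeta|^2)^{20}$.
\end{itemize}

\section{Continuation maps}\label{sec:cont}

In this section we prove Theorem~\ref{thm:extremal}. We keep the notation of~\S\ref{sec:normal}, and all homology has coefficients in $\F_\ell$. The constants denoted by $c,C$ depend only on $H$, $H_0$ and $E$.

\subsection{Choice of the parameters}

We choose successively a small $\beta>0$, a small $0<b\le\beta/10$, a large integer $J$, and a large integer $\nu$. We put
$$
\delta:=\beta/J,\qquad\tau_0:=J^{-6},\qquad\eta:=J^{-8}.
$$
Let $\bS\subset V$ be the sphere $\av{|\zeta|^2}=1$. We now restrict functionals to $V$, instead of reducing them. For an integer $J\le j\le2J$, we consider on $\bS$ the function $f_j$ defined in~\eqref{eq:fj}, and the function
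$$
\hat f_j(\zeta):=\frac{A(z)}{\av{H(z)}}-j,\qquad z(s)=\varphi_K^{js}\zeta(s).
$$
We write $\bS_j^\tau:=\{f_j<\tau\}$. These sets are $G$-invariant, and they increase with both $j$ and $\tau$.

An integer $j$ with $J<j<2J$ is {\bf good} if $\Sigma$ has no period in $(j,j+3b]$. Since $\Sigma$ is of finite type, equidistribution shows that there are at least $0.9J$ good integers, provided that $b$ is small and $J$ is large.

If $j$ is good and $\nu$ is large, then $\hat f_j$ has no critical value in $[\tau_0,3b]$. Indeed, critical points with such values are bounded in $H^1$ independently of $\nu$. As $\nu\to\infty$ a subsequence would converge to a closed characteristic with period in $[j+\tau_0,j+3b]$. This is the only way in which the global dynamics of $\Sigma$ enters the argument.

We endow $V$ with the norm $\|\zeta\|^2:=\sum(J+|k|)|\zeta_k|^2$. Let $\mathcal G$ be the gradient of $A-j\av E$ for this norm. Its Lipschitz constant is bounded independently of $j$, $J$ and $\nu$. For $c>0$ we define
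$$
\cN_c:=\{\zeta\in\bS:\ \av{E(\zeta)}<c\delta,\ \ \|\mathcal G(\zeta)\|^2<c\delta\}.
$$

\begin{lemma}\label{lem:close}
Fix $c>0$. If $\beta$ is small enough and $J,\nu$ are large enough, the following holds for all $\zeta\in\cN_c$ and $|\tau|\le3b$. If one of the numbers $f_j(\zeta)$, $\hat f_j(\zeta)$ is less than $\tau$, then the other is less than $\tau+\eta$.
\end{lemma}

\begin{proof}
Let $\varrho:=-i\dot\zeta-j\nabla E(\zeta)$. The modes of $\varrho$ with $|k|\le\nu$ are controlled by $\mathcal G$. The others come from $j\nabla E(\zeta)$, which is bounded in $L^2$ by $CJ$. For large $\nu$ we thus have
$$
\sum|\varrho_k|^2/(J+|k|)\le C\delta .
$$
Write $\zeta=\xi+\xi'$, where $\xi'$ has Fourier coefficients $\varrho_k/2\pi k$ for $|k|>J$, and zero otherwise. Then $\|\xi'\|^2\le C\delta$ and $\av{|\xi'|^2}\le C\delta/J$. Since $\nabla E$ is Lipschitz, we obtain
$$
\dot\xi=ij\nabla E(\xi)+\varrho',\qquad\av{|\varrho'|^2}\le CJ\delta=C\beta .
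$$
Both $H_0$ and $E$ are constant along the flow of $E$. Hence
$$
\Big|\frac d{ds}\sqrt{H_0(\xi)}\Big|\le C|\varrho'|,\qquad\Big|\frac d{ds}E(\xi)\Big|\le C\sqrt{E(\xi)}\,|\varrho'| .
$$
If $\beta$ is small, the first inequality shows that $|\xi(s)|$ is bounded above and below by positive constants. Since $\av{E(\xi)}\le C\delta$, the second one gives $\sup E(\xi)\le C\sqrt\delta\le CJ^{-1/2}$.

We now use~(iii), distinguishing the cases $|\xi'|\le|\xi|/2$ and $|\xi'|\ge|\xi|/2$. In both cases
$$
|H-H_0|(z(s))\le C\big(J^{-10}+|\xi'(s)|^{40}\big).
$$
The embedding $H^{1/2}\subset L^{40}$ gives $\av{|\xi'|^{40}}\le C\delta^{20}$. Therefore the functionals $A(z)-(j+\tau)\av{H(z)}$ and $A(z)-(j+\tau)\av{H_0(z)}$ differ by at most $CJ^{-9}$, which is much smaller than $\eta$.
\end{proof}

\subsection{Vanishing in short action windows}

\begin{proposition}\label{prop:null}
Let $j$ be good, and let $\tau_0\le\tau<\tau'\le2b$ with $\tau'-\tau\le\delta$. The inclusion induces the zero map
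$$
H_*(\bS_{j-1}^{\tau'},\bS_{j-1}^{\tau})\longrightarrow H_*(\bS_{j+1}^{\tau'+2\eta},\bS_{j+1}^{\tau+2\eta}).
$$
\end{proposition}

\begin{proof}
We first perform one step of gradient descent. Choose a continuous function $\chi:\bS\to[0,1]$ which equals $0$ where $\|\mathcal G\|\le C_1\sqrt\delta$ and equals $1$ where $\|\mathcal G\|\ge2C_1\sqrt\delta$. For $s\in[0,1]$, let $\Psi_s(\zeta)$ be the radial projection to $\bS$ of
$$
\zeta-s\chi(\zeta)\sqrt\delta\,\mathcal G(\zeta)/\|\mathcal G(\zeta)\| .
$$
For $|t|\le3b$, the gradient of $t\av{H_0}$ has norm at most $Cb/\sqrt J\le\sqrt\delta$. By the Lipschitz bound, the above displacement decreases $A-j\av E-t\av{H_0}$ by at least $s\chi\,(C_1-C)\,\delta$. We fix $C_1$ large. Then $\Psi_s$ preserves $\bS_j^t$, and $\Psi:=\Psi_1$ sends $\bS_j^t\cap\{\chi=1\}$ into $\bS_j^{t-\delta}$.

We have $f_{j\mp1}=f_j\pm\av E/\av{H_0}$. Moreover $\Psi$ changes $\av E^{1/2}$ and $\|\mathcal G\|$ by at most $C\sqrt\delta$ on the sets $\cN_c$, and it changes $\av E^{1/2}$ by at most this amount everywhere. Hence there are constants $c_1<c_2$, independent of $\beta$, with the following properties. The closure $Z$ of $\cN_{c_1}$ and its image $\Psi(Z)$ are contained in $\cN:=\cN_{c_2}$, and
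\begin{equation}\label{eq:outside}
\Psi(\bS^t_{j-1}\setminus Z)\subset\bS_j^{t-\delta},\qquad\Psi(\bS_j^t\setminus Z)\subset\bS_{j+1}^{t-\delta}.
\end{equation}
We fix $\beta$ so that Lemma~\ref{lem:close} applies to $\cN$.

For a function $f$ on $\bS$ and a shift $t$, let $U':=\{f<\tau'+t\}$ and $U:=\{f<\tau+t\}$. We consider the natural maps
$$
H_*(U'\cap\cN,U\cap\cN)\to H_*(U',U)\to H_*\big(U',U\cup(U'\setminus Z)\big),
$$
and we denote these three groups by $H^\cN(f,t)$, $H(f,t)$ and $H^Z(f,t)$. By excision, the last one depends only on the restriction of $f$ to $\cN$, as does the first one.

The map $\Psi$ is homotopic to the identity through maps preserving the sublevel sets of $f_j$. By~\eqref{eq:outside} and excision, the map $H(f_{j-1},0)\to H(f_j,0)$ therefore factors through $H^\cN(f_j,0)$. Similarly, the map $H(f_j,2\eta)\to H(f_{j+1},2\eta)$ factors through $H^Z(f_j,2\eta)$. It is thus enough to prove that $H^\cN(f_j,0)\to H^Z(f_j,2\eta)$ vanishes. By Lemma~\ref{lem:close}, this map is the composition
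$$
H^\cN(f_j,0)\to H^\cN(\hat f_j,\eta)\to H(\hat f_j,\eta)\to H^Z(\hat f_j,\eta)\to H^Z(f_j,2\eta).
$$
The middle group is zero because $j$ is good.
\end{proof}

We now pass to equivariant homology. Put $D:=\lceil4\eps J\rceil$ and $d:=2rD$. Let $B_*$ be the cellular chain complex of the $d$-skeleton of the standard model for $EG$, which has one free orbit of cells in each dimension. For a pair of $G$-spaces we define
$$
H^G_*(U',U):=H_*\big(C_*(U',U)\otimes_GB_*\big).
$$
The next statement is an instance of Kelly's principle~\cite{Ke} that a long composition of maps which vanish in homology is trivial. What matters is that the length needed is the {\em sum} of $b/\delta$ and $d$, and not their product.

\begin{proposition}\label{prop:ghost}
The inclusion induces the zero map
$$
H^G_*(\bS_J^{b},\bS_J^{\tau_0})\longrightarrow H_*^G(\bS_{2J}^{2b},\bS_{2J}^{2\tau_0}).
$$
\end{proposition}

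\begin{proof}
Let $i_0:=\lceil b/\delta\rceil$ and $L:=i_0+d$. Since $b\le\beta/10$ and $\eps\le1/(40n)$, we have $L\le0.3J+2n+1$. We can therefore choose good integers $j_1<\dots<j_L$ with gaps at least $2$. We put $j_{L+1}:=2J+1$. For $1\le k\le L+1$ and $0\le i\le i_0$, let
$$
U_{k,i}:=\bS_{j_k-1}^{\,\tau_0+i\delta+2(k-1)\eta}.
$$
We filter the complex $C_*(U_{k,i_0},U_{k,0})\otimes_GB_*$ by giving weight at most $i+c$ to $C_*(U_{k,i},U_{k,0})\otimes_GB_c$. The weights range from $1$ to $L$. The differential of $B_*$ lowers the weight, and each $B_c$ is free of rank one. Hence the homology of the associated graded complex is a direct sum of the nonequivariant groups $H_*(U_{k,i},U_{k,i-1})$.

By Proposition~\ref{prop:null}, the inclusion from level $k$ to level $k+1$ vanishes on this homology. It therefore lowers by one the induced filtration on $H^G_*$. The composition of these $L$ maps is zero. The map in the statement factors through this composition, because $2L\eta\le\tau_0$.
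\end{proof}

\subsection{A linking argument}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
We argue by contradiction and assume that $m\ge1$. We shall exhibit a class which survives under the map of Proposition~\ref{prop:ghost}. The construction is an equivariant form of the linking argument of~\cite[Ch.~3]{HZ}.

Let $S_0:=\bS\cap V^{\le0}$. Since $f_J\le0$ on $S_0$, we have $S_0\subset\bS_J^{\tau_0}$. Let $v$ be the loop $s\mapsto e^{2\pi is}w_0$, where $w_0\ne0$ lies in the factor $\C^m$. This loop is fixed by $G$, and it is here that we use the assumption $m\ge1$. The set
$$
\mathbb D:=\bS\cap(V^{\le0}\oplus\R_{\ge0}v)
$$
is a $G$-invariant disc with boundary $S_0$, on which $A\le\pi\av{|w|^2}$. For large $J$ we have $JE+bH_0>\pi|w|^2$ on $\C^n\setminus\{0\}$. Indeed, the second term suffices near the axis, and the first one suffices elsewhere. Hence $\mathbb D\subset\bS_J^b$.

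Let $\gamma$ be the generator of $H_d(BG)$ given by the top cell of the $d$-skeleton. The Thom isomorphism gives a class in $H^G_*(\mathbb D,S_0)$ whose boundary is $[S_0]\otimes\gamma$. By Proposition~\ref{prop:ghost},
\begin{equation}\label{eq:dies}
[S_0]\otimes\gamma\quad\mbox{maps to zero in}\quad H_*^G(\bS_{2J}^{2\tau_0}).
\end{equation}

We now construct a cocycle which detects this class. The form $e_w$ in~\eqref{eq:e2} is nonnegative and generates a unipotent flow. In suitable linear symplectic coordinates, it is therefore a sum of squares of commuting coordinates. Rescaling these coordinates and their conjugates, we find a linear symplectic map $\Lambda$ of $\C^m$ such that
$$
2J\,e_w(\Lambda w)\le\tfrac\pi2|w|^2,\qquad|\Lambda|\le C\sqrt J .
$$
We let $\Lambda$ act pointwise on loops, and trivially on the coordinates $z_0,z$. This action preserves $V$ and $A$, and it commutes with $G$.

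Let $V''\subset V$ be spanned by the modes $1,\dots,D$ in the coordinates $z_1,\dots,z_r$. Let $V'$ be the image under $\Lambda$ of the span of all the other positive modes. The form $A$ is positive definite on $V'\oplus V''$, so that $V=V^{\le0}\oplus V'\oplus V''$. For $\xi\in V'$, our choices of $D$ and $\Lambda$ and the Sobolev inequality give
$$
2J\av{e_2(\xi)}\le\tfrac12A(\xi),\qquad\av{|\xi|^3}\le CJ^{3/2}A(\xi)^{3/2}.
$$
Let $\zeta_0$ be the constant loop at the point $(1,0)$ of the axis. By Taylor's formula and the quadratic growth of $E$, we have $E(\zeta_0+\xi)\le e_2(\xi)+C|\xi|^3$ pointwise. If $A(\xi)=cJ^{-5}$ with $c$ small enough, it follows that
$$
A(\zeta_0+\xi)-2J\av{E(\zeta_0+\xi)}\ge\tfrac12A(\xi)-CJ^{5/2}A(\xi)^{3/2}\ge\tfrac c4J^{-5}.
$$
In particular $f_{2J}(\zeta_0+\xi)\ge2\tau_0$ for large $J$.

Let $\mathbb B\subset\bS$ be the radial projection of $\{\zeta_0+\xi:\xi\in V',\ A(\xi)\le cJ^{-5}\}$. This is a $G$-invariant embedded disc whose boundary misses $\bS_{2J}^{2\tau_0}$. Its intersection with $\bS^{2\tau_0}_{2J}$ is thus a properly embedded submanifold, which has an equivariant Thom class. The disc $\mathbb B$ meets $S_0$ cleanly at the single fixed point $\zeta_0$, with excess bundle $V''$. The Thom class therefore evaluates on $[S_0]\otimes\gamma$ as the Euler class of $V''$ evaluates on $\gamma$. This Euler class is
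$$
(c_1\cdots c_r)^D\,u^{rD}\in H^d(BG;\F_\ell),
$$
and it is nonzero because no $c_s$ is divisible by $\ell$. This contradicts~\eqref{eq:dies}. Hence $m=0$, and $x$ is irrationally elliptic.
\end{proof}

\begin{remark}
The proof compares two speeds. The continuation maps of the model advance once for each good iteration. The equivariant degree needed to detect the class advances only at the rate $O(\eps)$, because the return map of $x^p$ is close to the identity. The symmetry $G$, which exists only in the model, separates the degenerate directions from the rotating ones.
\end{remark}

\end{document}
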